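\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\Lyap}{\mathcal{V}}
\newcommand{\Sob}{\mathscr{W}}
\newcommand{\Sobl}{\mathscr{W}_{\mathrm{loc}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\lamstr}{\lambda^{*}}
\newcommand{\Ind}{\mathbf{1}}
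\newcommand{\Exp}{\mathbb{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\df}{\coloneqq}
\newcommand{\htau}{{\breve\tau}}
\DeclareMathOperator{\trace}{Tr}

\begin{document}

\title[Monotonicity criteria for cooperative systems]
{A short proof of the monotonicity criteria for the generalized
eigenvalue of cooperative elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a weakly-coupled cooperative elliptic system in $\Rd$, Arapostathis,
Biswas and Pradhan characterized right monotonicity of the generalized
principal eigenvalue in three ways: by recurrence of the twisted operator,
by minimal growth of the eigenfunction, and by a stochastic representation.
They also characterized strict monotonicity by exponential stability.
We give a short proof of all these equivalences under the same hypotheses.
Each of them is read off from a bounded solution of one linear equation.
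The proof needs no Dirichlet eigenvalues, no concavity of the eigenvalue
and no change of measure, and it quotes elliptic theory only for scalar
equations.
\end{abstract}

\maketitle

\section{Introduction}

The generator of a regime switching diffusion is a weakly-coupled
cooperative elliptic system \cite{book,YZ10}, and its principal eigenvalue
in the presence of a potential is a basic quantity in risk-sensitive
control. In a bounded domain this eigenvalue changes whenever the potential
is raised or lowered on a set of positive measure. In $\Rd$ it may stay
the same, already for a single equation; see Berestycki and Rossi
\cite{BR15}. For scalar operators, Arapostathis, Biswas and Saha
\cite{ABS19} showed that the outcome is decided by the ergodic behavior of
the ground state diffusion. Arapostathis, Biswas and Ganguly \cite{ABG19}
connected this with criticality theory, for which we refer to Agmon
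\cite{Agmon}, Pinchover \cite{Pinchover} and Pinsky \cite{Pinsky}.
The corresponding results for systems are due to Arapostathis, Biswas and
Pradhan \cite{ABP}, and the purpose of this article is to prove them in a
simpler way.

The method is as follows. Given the twisted operator $\tL$ and a compactly
supported $h\ge0$, we solve
\begin{equation*}
\tL w\,=\,-h\,(1-w)\,,\qquad 0\le w\le1\,,
\end{equation*}
by an increasing sequence of compactly supported approximations.
Either $w\equiv1$, or $w$ has no minimum. Right monotonicity and each of
its three characterizations turn out to be restatements of the first
alternative. Strict monotonicity is treated by adding a small multiple of
a Lyapunov function to a function of the same type.

\subsection{The model and main results}
Put $\cS\df\{1,\dots,N\}$ and $E\df\Rd\times\cS$, and write
$u_k\df u(\cdot,k)$ for a function $u$ on $E$. We study $\cA\df\Lg+c$, where
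\begin{equation}\label{E1.1}
(\Lg u)_k\,\df\,L_ku_k+\sum_{j\ne k}m_{kj}\,(u_j-u_k)\,,\qquad
L_k\,\df\,\trace(a_k\nabla^2)+b_k\cdot\nabla\,.
\end{equation}
The hypotheses and definitions are those of \cite{ABP}. The matrices $a_k$
are continuous, symmetric and positive definite. The coefficients $b_k$ and
$m_{kj}\ge0$, and the potential $c\colon E\to\RR$, are Borel measurable and
locally bounded. The coupling is \emph{irreducible}: whenever
$\varnothing\ne\cS_1\subsetneq\cS$, there are $k\in\cS_1$ and $j\notin\cS_1$
such that $m_{kj}>0$ on a set of positive measure.

The generalized principal eigenvalue is
\begin{equation}\label{E1.2}
\lamstr(c)\,\df\,\sup\,\bigl\{\lambda\in\RR\colon(\Lg+c+\lambda)v\le0
\text{ for some positive }v\in\Sobl^{2,d}(E)\bigr\}\,,
\end{equation}
and $\lamstr=\lamstr(c)$ is assumed finite. Fix any $p\in(d,\infty)$.
An \emph{eigenpair} $(\Psi,\lambda)$ consists of a positive
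$\Psi\in\Sobl^{2,p}(E)$ and a number $\lambda$ with $(\cA+\lambda)\Psi=0$.
By elliptic regularity this notion does not depend on $p$.
Eigenpairs exist for every $\lambda\le\lamstr$; a proof is included in
Appendix~\ref{SA}. The \emph{twisted operator} $\tL$ of $(\Psi,\lambda)$ is
obtained from \eqref{E1.1} by the substitution
\begin{equation*}
b_k\;\longmapsto\;b_k+2a_k\nabla\log\Psi_k\,,\qquad
m_{kj}\;\longmapsto\;m_{kj}\,\Psi_j/\Psi_k\,.
\end{equation*}
As $\Psi$ is positive and $C^1$, the operator $\tL$ satisfies the same
hypotheses as $\Lg$.

\begin{definition}\label{D1.1}
The operator $\tL$ is
\begin{itemize}
\item[(i)] \emph{regular}, if there are no constants $C_k>0$ and bounded
positive $u\in\Sobl^{2,d}(E)$ with $(\tL u)_k=C_ku_k$ for all $k$;
\item[(ii)] \emph{recurrent}, if for each set $F=\bar B\times\cS_1$, with
$B$ a ball and $\varnothing\ne\cS_1\subset\cS$, and each $g\in C(F)$,
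exactly one bounded $u\in\Sobl^{2,p}(F^c)\cap C(E)$ satisfies
\begin{equation}\label{E1.3}
\tL u=0\ \text{ in }F^c\,,\qquad u=g\ \text{ on }F\,;
\end{equation}
\item[(iii)] \emph{exponentially stable}, if it is regular and
$\tL\Lyap\le\kappa_0\Ind_K-\kappa_1\Lyap$ for some $\Lyap\ge1$ in
$\Sobl^{2,p}(E)$, some compact $K\subset E$, and some $\kappa_0,\kappa_1>0$.
\end{itemize}
\end{definition}

Let $\sB_0^+$ be the set of bounded Borel functions $h\ge0$ on $E$ that
tend to $0$ at infinity and are not a.e.\ zero.

\begin{definition}
The eigenvalue $\lamstr$ is \emph{monotone on the right at $c$} if
$\lamstr(c+h)<\lamstr(c)$ for every $h\in\sB_0^+$. It is \emph{strictly
monotone at $c$} if $\lamstr(c-h)>\lamstr(c)$ for at least one $h\in\sB_0^+$.
\end{definition}

\begin{definition}\label{D1.3}
An eigenpair $(\Psi,\lambda)$ has \emph{minimal growth at infinity} if
$\inf_E\Phi/\Psi>0$ whenever $K=K_0\times\cS_1\subset E$ is compact,
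$\Phi\in\Sobl^{2,p}(K^c)\cap C(E)$ is positive, and $(\cA+\lambda)\Phi\le0$
in $K^c$.
\end{definition}

The first theorem combines Theorems 1.4, 1.5, 1.7 and 1.8 of \cite{ABP}.

\begin{theorem}\label{T1.1}
For an eigenpair $(\Psi,\lambda)$ with twisted operator $\tL$, these
statements are equivalent.
\begin{itemize}
\item[(a)] $\lambda=\lamstr$, and $\lamstr$ is monotone on the right at $c$.
\item[(b)] $\tL$ is recurrent.
\item[(c)] $(\Psi,\lambda)$ has minimal growth at infinity.
\end{itemize}
When they hold, $\lamstr$ is simple: all its positive eigenfunctions are
multiples of $\Psi$.
\end{theorem}

The second is \cite[Theorem~1.6]{ABP}.

\begin{theorem}\label{T1.2}
For an eigenpair $(\Psi,\lamstr)$ with twisted operator $\tL$, these
statements are equivalent.
\begin{itemize}
\item[(a)] $\tL$ is exponentially stable.
\item[(b)] $\lamstr$ is strictly monotone at $c$.
\item[(c)] $\lamstr(c-h)>\lamstr(c)$ for every $h\in\sB_0^+$.
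\end{itemize}
They imply the statements of Theorem~\ref{T1.1}.
\end{theorem}

\subsubsection{The probabilistic model}
For the next theorem only, suppose that
$a_k=\frac12\sigma_k\sigma_k^{\mathsf T}$ with $\sigma_k$ locally Lipschitz,
and that
\begin{equation*}
\langle b_k(x),x\rangle^++\lVert\sigma_k(x)\rVert^2\,\le\,C_0\,(1+|x|^2)
\qquad\text{on }E\,.
\end{equation*}
Then $\Lg$ generates a nonexplosive process $Y=(X,S)$, in which
$\D X_t=b(Y_t)\,\D t+\sigma(Y_t)\,\D W_t$ and $S$ jumps from $k$ to $j$ at
rate $m_{kj}(X_t)$; see \cite[Chapter~5]{book}. Let $\tau_r$ be the exit
time of $X$ from the ball $B_r=\{|x|<r\}$.

Besides the continuity of $X$, we use only the It\^o--Krylov formula
(\cite[p.~122]{Krylov}, \cite[Chapter~5]{book}). It states that if $u$ is
of class $\Sob^{2,p}$ near $\bar B_r\times\cS$, $\gamma$ is Borel and
locally bounded, $y\in B_r\times\cS$, and $\rho\le\tau_r$ is a bounded
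stopping time, then
\begin{equation}\label{E1.4}
\Exp_y\Bigl[\E^{\int_0^\rho\gamma(Y_s)\,\D s}\,u(Y_\rho)\Bigr]
\,=\,u(y)+\Exp_y\int_0^\rho\E^{\int_0^t\gamma(Y_s)\,\D s}\,
(\Lg u+\gamma u)(Y_t)\,\D t\,,
\end{equation}
for any Borel representative of $\Lg u+\gamma u$.

\begin{theorem}\label{T1.3}
Let $(\Psi,\lambda)$ be an eigenpair, $B$ any open ball, and
$\htau\df\inf\{t>0\colon X_t\in B\}$. The statements of Theorem~\ref{T1.1}
hold if and only if
\begin{equation}\label{E1.5}
\Psi(y)\,=\,\Exp_y\Bigl[\E^{\int_0^{\htau}(c(Y_t)+\lambda)\,\D t}\,
\Psi(Y_\htau)\,\Ind_{\{\htau<\infty\}}\Bigr]
\qquad\text{for all }y\in B^c\times\cS\,.
\end{equation}
\end{theorem}

\begin{remark}
For $\lambda=\lamstr$ this is \cite[Theorem~1.9]{ABP}. The exponent is
printed there as $c-\lamstr$. With the convention $\cA\Psi=-\lambda\Psi$ it
should read $c+\lamstr$, as it does in the proof given there.
\end{remark}

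We now describe how our argument relates to earlier ones. The proofs in
\cite{ABP} rest on a theory of Dirichlet principal eigenvalues for systems,
on the Harnack inequality for systems, and on the concavity of
$c\mapsto\lamstr(c)$. For \eqref{E1.5} they also require the twisted
diffusion and a change of measure formula, which is derived from a parabolic
system. None of this is needed here. Harnack-type estimates appear only in
the Appendix, to show that an eigenfunction exists. Theorems 1.1 and 1.3 of
\cite{ABP}, on general stable operators and on bounded domains, are neither
used nor reproved.

Several ingredients are classical. The twisted operator is Doob's transform.
The Liouville property (L) below is a familiar form of criticality
\cite{Pinchover,Pinsky}, and it is deduced from recurrence in
\cite[Proposition~2.1]{ABP}. Converting a strict supersolution into a
perturbation of the potential is also standard, and is used in \cite{ABP}.
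The function $w$ is the analytic counterpart of $U_hh$ in the work of Neveu
\cite{Neveu} and of Meyn and Tweedie \cite{MT93}. On a manifold, $1-w$ is
the Liouville function of Grigor'yan and Hansen \cite{GH98}, whose
vanishing for compactly supported $h$ is a known test for recurrence
\cite{Gri99}. Discounted approximations like our $w_n$ occur in the theory
of Dirichlet forms \cite[Section~1.6]{FOT}. Our contribution is to use these
functions directly in the definition \eqref{E1.2} and in the formula
\eqref{E1.4}, so that no eigenfunction of a perturbed operator has to be
constructed.

\subsection{Notation}
We write $E_r\df B_r\times\cS$ and $m_k\df\sum_{j\ne k}m_{kj}$.
For open $\Omega\subset E$ and $s\in\{d,p\}$ we set
$\sD^s(\Omega)\df\Sobl^{2,s}(\Omega)\cap C(E)$.
The compactly supported members of $\sB_0^+$ form the class $\sB_c^+$.
All functions are Borel, and differential equations and inequalities hold
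almost everywhere. A constant function on $E$ has the same value in all
components.

\section{Proofs of main results}

We quote three facts about the scalar operator $L=L_k-q$, where $q\ge0$ is
locally bounded. For $d=1$ they are elementary.
\begin{itemize}
\item[(S1)] If $u\in\Sobl^{2,d}(D)$ satisfies $u\ge0$ and $Lu\le0$ in a
domain $D$, then $u>0$ or $u\equiv0$ \cite[Theorem~9.6]{GT}.
\item[(S2)] Let $D$ be a smooth bounded open set. If
$u\in\Sobl^{2,d}(D)\cap C(\bar D)$, $Lu\le0$ in $D$ and $u\ge0$ on
$\partial D$, then $u\ge0$. For bounded $f$ and continuous boundary data,
the Dirichlet problem for $Lu=f$ has a unique solution in
$\Sobl^{2,p}(D)\cap C(\bar D)$ \cite[Theorem~9.1 and Corollary~9.18]{GT}.
\item[(S3)] For $D'\Subset D\Subset\Rd$ and $u\in\Sobl^{2,p}(D)$ we have
$\lVert u\rVert_{\Sob^{2,p}(D')}\le
C(\lVert u\rVert_{L^p(D)}+\lVert Lu\rVert_{L^p(D)})$.
Here $C$ depends on $L$ only through the ellipticity constant, the bounds on
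the coefficients and the modulus of continuity of $a_k$ in $D$
\cite[Theorem~9.11]{GT}.
\end{itemize}
By (S3), applied to each component, a locally bounded sequence of solutions
of any of the systems below is bounded in $\Sobl^{2,p}$. We may therefore
pass to the limit in the equation.

The first two lemmas are routine. They are stated for $\Lg$ and apply
equally to $\tL$.

\begin{lemma}\label{L2.1}
Let $q\ge0$ be locally bounded on $E$, and let
$\Omega=\bigcup_k D_k\times\{k\}$ be bounded and open.
\begin{itemize}
\item[(i)] If $u\in\Sobl^{2,d}(E)$, $u\ge0$ and $(\Lg-q)u\le0$, then $u>0$
or $u\equiv0$. In particular, a solution of $\Lg u\le0$ in $E$ that attains
its minimum is constant.
\item[(ii)] If $q>0$, $u\in\sD^d(\Omega)$, $(\Lg-q)u\le0$ in $\Omega$, and
$u\ge0$ on $\Omega^c$, then $u\ge0$.
\item[(iii)] If $\inf q>0$ and the $D_k$ are smooth, then for
$f\in L^\infty(\Omega)$ and $g\in C_b(\Omega^c)$ there is
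$u\in\sD^p(\Omega)$ with $(\Lg-q)u=-f$ in $\Omega$ and $u=g$ on $\Omega^c$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $v\ge0$ on $E$, that $(\Lg-q)v\le0$ on $D\times\{k\}$ for a
domain $D$, and that $v_k$ has a zero in $D$. Then $(L_k-m_k-q_k)v_k\le0$,
so $v_k\equiv0$ in $D$ by (S1). The $k$th inequality now forces
\begin{equation}\label{E2.1}
\bigl((\Lg-q)v\bigr)_k\,=\,\sum_{j\ne k}m_{kj}v_j\,=\,0\quad\text{in }D\,.
\end{equation}

(i) Let $\cS_1$ be the set of $k$ for which $u_k$ has a zero. For
$k\in\cS_1$ we get $u_k\equiv0$, and \eqref{E2.1} gives $m_{kj}=0$ a.e.\ for
$j\notin\cS_1$. By irreducibility, $\cS_1$ is $\varnothing$ or $\cS$.

(ii) If $\min u=-\mu<0$, then $v=u+\mu\ge0$ has a zero in $\Omega$, and
$(\Lg-q)v\le-q\mu<0$ in $\Omega$. This contradicts \eqref{E2.1} near that
zero.

(iii) For $v\in C_b(E)$, use (S2) to define $Tv\in C_b(E)$ by
\begin{equation*}
(L_k-m_k-q_k)(Tv)_k\,=\,-f_k-\sum_{j\ne k}m_{kj}v_j\ \text{ in }D_k\,,
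\qquad Tv=g\ \text{ on }\Omega^c\,.
\end{equation*}
Let $\theta\df\max_k\sup_{D_k}m_k/(m_k+q_k)<1$. The operator $L_k-m_k-q_k$
maps $\theta\lVert v-v'\rVert_\infty\pm(Tv-Tv')_k$ to a nonpositive
function, so $\lVert Tv-Tv'\rVert_\infty\le\theta\lVert v-v'\rVert_\infty$
by (S2). Take for $u$ the fixed point of $T$.
\end{proof}

\begin{lemma}\label{L2.2}
Let $F$ be empty or of the form $\bar B\times\cS_1$, let $0\le g\in C(F)$,
and let $q,f\ge0$ be locally bounded. Suppose that some nonnegative
$v\in\sD^d(F^c)$ satisfies $(\Lg-q)v\le-f$ in $F^c$ and $v\ge g$ on $F$.
For integers $n\ge1$ with $F\subset E_n$, let $u_n$ solve
\begin{equation*}
\bigl(\Lg-q-\tfrac1n\bigr)u_n=-f\ \text{ in }E_n\setminus F\,,\qquad
u_n=g\ \text{ on }F\,,\qquad u_n=0\ \text{ on }E_n^c\,.
\end{equation*}
Then $0\le u_n\le v$, and $u_n$ increases locally uniformly to a function
$u\in\sD^p(F^c)$ with $(\Lg-q)u=-f$ in $F^c$ and $u=g$ on $F$.
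\end{lemma}

\begin{proof}
By Lemma~\ref{L2.1}\,(iii) and (ii), $u_n$ exists and is nonnegative.
Both $u_{n+1}$ and $v$ are supersolutions of the $n$th problem, so they
dominate $u_n$. By (S3), the limit $u$ belongs to $\Sobl^{2,p}(F^c)$ and
solves the equation.

It remains to check continuity on $\partial B\times\{k\}$ for $k\in\cS_1$.
Let $D=B'\setminus\bar B$, with $B'$ a larger concentric ball. There is $C$
such that $(u_n)_k\le C$ and $L_k(u_n)_k\ge-C$ in $D$ for all large $n$.
Solve $L_kz=-C$ in $D$ with $z=g_k$ on $\partial B$ and $z=C$ on
$\partial B'$. By (S2), $(u_n)_k\le u_k\le z$ in $\bar D$, and both bounds
are continuous and equal $g_k$ on $\partial B$. Thus $u\in C(E)$, and the
convergence is locally uniform by Dini's theorem.
\end{proof}

From here on we fix an eigenpair $(\Psi,\lambda)$. The product rule and the
identity $\Psi_ju_j-\Psi_ku_k=u_k(\Psi_j-\Psi_k)+\Psi_j(u_j-u_k)$ give
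\begin{equation}\label{E2.2}
(\cA+\lambda)(\Psi u)\,=\,u\,(\cA+\lambda)\Psi+\Psi\,\tL u\,=\,\Psi\,\tL u\,.
\end{equation}
Multiplication by $\Psi^{\pm1}$ preserves $\Sobl^{2,d}$ and $\Sobl^{2,p}$.
Hence, for bounded $h$,
\begin{equation}\label{E2.3}
\Lambda(h)\,\df\,\lamstr(c+h)-\lambda\,=\,\sup\,\bigl\{\mu\colon
(\tL+h+\mu)v\le0\text{ for some positive }v\in\Sobl^{2,d}(E)\bigr\}\,.
\end{equation}
Note that $\Lambda$ is nonincreasing and $\Lambda(0)\ge0$.

Let $h\in\sB_c^+$, and let $q\ge0$ be bounded. Apply Lemma~\ref{L2.2} to
$\tL$ with $F=\varnothing$, $f=h$, $v=1$, and $q+h$ in place of $q$.
This yields functions $0\le w_n\uparrow w\le1$, with $w_n=0$ on $E_n^c$,
such that
\begin{equation}\label{E2.4}
\bigl(\tL-q-\tfrac1n\bigr)w_n=-h(1-w_n)\ \text{ in }E_n\,,\qquad
(\tL-q)w=-h(1-w)\ \text{ in }E\,.
\end{equation}
We denote the limit by $w^{h,q}$, and put $w^h\df w^{h,0}$. A nonzero $q$
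is needed only for Theorem~\ref{T1.2}.

\begin{lemma}\label{L2.3}
The function $w=w^{h,q}$ has the following properties.
\begin{itemize}
\item[(i)] Either $w<1$ everywhere, or $w\equiv1$ and $q=0$ a.e.
\item[(ii)] Let $h$ vanish outside a compact set $K$. If $v\in\sD^d(K^c)$,
$v\ge0$, and $\tL v\le0$ in $K^c$, then $v\ge(\min_Kv)\,w$ in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $(\tL-q-h)(1-w)=-q\le0$, part (i) follows from Lemma~\ref{L2.1}\,(i).
For (ii), the function $u=v-(\min_Kv)\,w_n$ satisfies
$(\tL-q-\frac1n)u\le0$ in $E_n\setminus K$ and is nonnegative elsewhere.
So $u\ge0$ by Lemma~\ref{L2.1}\,(ii), and we let $n\to\infty$.
\end{proof}

All the equivalences pass through the Liouville property
\begin{equation}\tag{L}
\text{every nonnegative $v\in\Sobl^{2,d}(E)$ with $\tL v\le0$ is constant.}
\end{equation}

\begin{proposition}\label{P2.1}
If \textup{(L)} holds, then $w^h\equiv1$ for every $h\in\sB_c^+$.
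Conversely, if $w^h$ attains its minimum for some $h\in\sB_c^+$, then
\textup{(L)} holds.
\end{proposition}

\begin{proof}
We have $\tL w^h=-h(1-w^h)\le0$. Under either hypothesis $w^h$ is therefore
constant, by (L) or by Lemma~\ref{L2.1}\,(i), and the equation shows that
the constant is $1$. If $w^h\equiv1$, then Lemma~\ref{L2.3}\,(ii) shows that
any $v$ as in (L) attains its minimum on the support of $h$. Hence $v$ is
constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1.1}]
We show that each of (a), (b) and (c) is equivalent to (L).

\smallskip
(L)$\,\Rightarrow\,$(a). A positive $v$ with $\tL v\le-\mu v$, $\mu>0$,
would be constant by (L), which is absurd. So $\Lambda(0)=0$, that is,
$\lambda=\lamstr$. We must show that $\Lambda(h)<0$ for $h\in\sB_0^+$.
As $\Lambda$ is nonincreasing, we may assume that $h$ has compact support
$K$. Since $w_n\to w^h\equiv1$ uniformly on $K$, we can fix $n$ with
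$w_n>\frac12$ on $K$. We claim that $\Lambda(h)\le-\frac1n$.
Otherwise there is a positive $v$ with $(\tL-\frac1n)v\le-hv$, and we
normalize it by $\min_Kv=1$. By \eqref{E2.4},
\begin{equation*}
\bigl(\tL-\tfrac1n\bigr)(v-2w_n)\,\le\,-h+2h(1-w_n)\,=\,h\,(1-2w_n)\,\le\,0
\quad\text{in }E_n\,.
\end{equation*}
Lemma~\ref{L2.1}\,(ii) gives $v\ge2w_n>1$ on $K$, contrary to the
normalization.

\smallskip
(a)$\,\Rightarrow\,$(L). Suppose that (L) fails, and take any $h\in\sB_c^+$.
Then $w=w^h<1$ by Proposition~\ref{P2.1} and Lemma~\ref{L2.3}\,(i).
So $h'\df h(1-w)/(1+w)$ belongs to $\sB_0^+$, and $(\tL+h')(1+w)=0$.
Thus $\Lambda(h')\ge0$, and (a) fails.

\smallskip
(L)$\,\Leftrightarrow\,$(b). Problem \eqref{E1.3} always has a solution with
$\min g\le u\le\max g$. To see this, apply Lemma~\ref{L2.2} to the data
$g-\min g$, with $q=f=0$ and $v=\max g-\min g$.

Assume (L). Let $u$ be the difference of two bounded solutions, and
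$M\df\sup|u|$. Lemma~\ref{L2.3}\,(ii), with $K=F$ and $h=\Ind_F$, gives
$M\pm u\ge Mw^h=M$. So $u=0$.

Assume (b), and take $F=\bar E_1$ and $h=\Ind_F$. Then $w^h$ is a bounded
solution of \eqref{E1.3} with $g=w^h|_F$. By uniqueness it is the solution
found above, so $w^h\ge\min_Fw^h$. Now (L) follows from
Proposition~\ref{P2.1}.

\smallskip
(L)$\,\Leftrightarrow\,$(c). Assume (L), and let $\Phi$ and $K$ be as in
Definition~\ref{D1.3}. We may enlarge $K$ to some $\bar E_r$.
By \eqref{E2.2}, Lemma~\ref{L2.3}\,(ii) applies to $v=\Phi/\Psi$ and
$h=\Ind_K$, and gives $v\ge\min_Kv>0$.

If (L) fails, then $w=w^h$ has no minimum for any $h\in\sB_c^+$.
So $\Phi\df(w-\inf w)\Psi$ is positive, $(\cA+\lambda)\Phi=\Psi\tL w\le0$,
and $\inf\Phi/\Psi=0$. Thus (c) fails.

\smallskip
Finally, if $(\Phi,\lambda)$ is another eigenpair, then $\tL(\Phi/\Psi)=0$,
and (L) makes $\Phi/\Psi$ constant.
\end{proof}

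We turn to strict monotonicity.

\begin{proof}[\bf Proof of Theorem~\ref{T1.2}]
Here $\Lambda(0)=0$, and (c) trivially implies (b). Each of (a) and (b)
provides a positive $V\in\Sobl^{2,d}(E)$, a set $K=\bar E_r$, and constants
$C,\delta>0$ with
\begin{equation}\label{E2.5}
\tL V\,\le\,C\,\Ind_K-\delta V\,,\qquad\min_KV=1\,.
\end{equation}
Under (a), rescale $\Lyap$. Under (b), formula \eqref{E2.3} gives
$\tL V\le(h-2\delta)V$ for some $h\in\sB_0^+$, $\delta>0$ and $V>0$, and we
choose $K$ so that $h\le\delta$ on $K^c$. It is therefore enough to deduce
(a), (c) and (L) from \eqref{E2.5}.

Let $q\ge0$ be bounded, and put $w\df w^{\Ind_K,q}$. By
Lemma~\ref{L2.3}\,(ii) we have $V\ge w$. We claim that
\begin{equation}\label{E2.6}
w<1\ \text{ on }K\quad\Longrightarrow\quad\Lambda(-q)>0\,.
\end{equation}
Indeed, choose $\eta>0$ with $\eta C\le1-w$ on $K$. Then \eqref{E2.4} and
\eqref{E2.5} give
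\begin{equation*}
(\tL-q)(w+\eta V)\,\le\,\bigl(\eta C-(1-w)\bigr)\Ind_K-\eta\delta V
\,\le\,-\frac{\eta\delta}{1+\eta}\,(w+\eta V)\,,
\end{equation*}
and the claim follows from \eqref{E2.3}.

If $q\in\sB_0^+$, then $w<1$ by Lemma~\ref{L2.3}\,(i), so \eqref{E2.6}
proves (c). If $q=0$, the conclusion of \eqref{E2.6} is false, so
$w\equiv1$ by the same lemma. This proves (L), and also shows that $V\ge1$.

Regularity follows from (L). For $u$ as in Definition~\ref{D1.1}\,(i), the
function $\sup u-u$ would be constant, although $\tL u>0$.

To obtain (a), we only have to replace $V$ by a function in
$\Sobl^{2,p}(E)$. By \eqref{E2.5}, $(\tL-\Ind_K)(V+C)\le-\delta V$.
Lemma~\ref{L2.2} thus provides $U\in\Sobl^{2,p}(E)$ with $0\le U\le V+C$ and
$(\tL-\Ind_K)U=-\delta V$. The function $\Lyap\df1+U$ satisfies
$1\le\Lyap\le(2+C)V$, and hence
\begin{equation*}
\tL\Lyap\,=\,U\,\Ind_K-\delta V\,\le\,
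\Bigl(\max_K\Lyap\Bigr)\Ind_K-\frac{\delta}{2+C}\,\Lyap\,.\qedhere
\end{equation*}
\end{proof}

The stochastic representation comes from applying \eqref{E1.4} to the same
functions $w_n$.

\begin{proof}[\bf Proof of Theorem~\ref{T1.3}]
Take $h=\Ind_{B\times\cS}$ and $q=0$ in \eqref{E2.4}. Fix
$y=(x,k)\in B^c\times\cS$, and set
\begin{equation*}
Z_t\,\df\,\E^{\int_0^t(c(Y_s)+\lambda)\,\D s}\,\frac{\Psi(Y_t)}{\Psi(y)}\,,
\qquad\rho\,\df\,\htau\wedge T\wedge\tau_r\,,
\end{equation*}
where $T>0$ and $|x|<r<n$. By \eqref{E2.2} and \eqref{E2.4},
$(\cA+\lambda-\frac1n)(\Psi w_n)=0$ in $(B_n\setminus B)\times\cS$.
Formula \eqref{E1.4}, applied to $\Psi$ and to $\Psi w_n$, therefore gives
\begin{equation*}
\Exp_y[Z_\rho]=1\,,\qquad
w_n(y)=\Exp_y\bigl[Z_\rho\,\E^{-\rho/n}\,w_n(Y_\rho)\bigr]\,.
\end{equation*}
By the first identity, the event $\{\htau>T\wedge\tau_r\}$ contributes at
most $\E^{-T/n}+\max_{\partial E_r}w_n$ to the second expectation.
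This bound tends to $0$ as $T\to\infty$ and $r\uparrow n$, while the
complementary events increase to $\{\htau<\tau_n\}$. Hence
\begin{equation*}
w_n(y)\,=\,\Exp_y\bigl[Z_\htau\,\E^{-\htau/n}\,w_n(Y_\htau)\,
\Ind_{\{\htau<\tau_n\}}\bigr]\,.
\end{equation*}
Letting $n\to\infty$, we obtain by monotone convergence
\begin{equation}\label{E2.7}
w(y)\,=\,\Exp_y\bigl[Z_\htau\,w(Y_\htau)\,\Ind_{\{\htau<\infty\}}\bigr]\,,
\qquad y\in B^c\times\cS\,.
\end{equation}

Now \eqref{E1.5} says that $\Exp_y[Z_\htau\Ind_{\{\htau<\infty\}}]=1$ for
all such $y$. If (L) holds, then $w\equiv1$ and this is \eqref{E2.7}.
Conversely, \eqref{E1.5} and \eqref{E2.7} give
$w\ge\min_{\bar B\times\cS}w$ on $E$, and (L) follows from
Proposition~\ref{P2.1}.
\end{proof}

\appendix
\section{Existence of eigenfunctions}\label{SA}

To keep the article independent of \cite{ABP}, we also prove
\cite[Theorem~1.2]{ABP}. We use the customary exhaustion by balls; compare
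\cite[Theorem~1.4]{BR15}. The bound in Step~2 is contained in the Harnack
inequality for systems \cite{Sirakov} (see also \cite{AGM99,BS04}).
We derive it, by a standard scaling argument, from the scalar weak Harnack
inequality \cite[Theorem~9.22]{GT}:
\begin{itemize}
\item[(S4)] For $L=L_k-q$ as before and $R>0$, there are $\varepsilon,C>0$
such that $\int_{B_R}u^\varepsilon\le C\,(\inf_{B_R}u)^\varepsilon$ for all
nonnegative $u\in\Sob^{2,d}(B_{2R})$ with $Lu\le0$.
\end{itemize}

\begin{theorem}\label{TA.1}
Every real $\lambda\le\lamstr$ belongs to an eigenpair $(\Psi,\lambda)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Fix $n\ge1$. By \eqref{E1.2} there is a positive $v$ with
$(\cA+\lambda-\frac1n)v\le0$. Choose $M>0$ so that
$\gamma\df M+c+\lambda-\frac1n\ge0$ on $E_n$. Starting from $u^0=0$, use
Lemma~\ref{L2.1}\,(iii) to solve
\begin{equation*}
(\Lg-M)u^{i+1}=-\gamma u^i\ \text{ in }E_n\,,\qquad
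u^{i+1}=v\wedge1\ \text{ on }E_n^c\,.
\end{equation*}
Since $(\Lg-M)v\le-\gamma v$, induction and Lemma~\ref{L2.1}\,(ii) give
$0\le u^i\le u^{i+1}\le v$. The limit $\Psi_n\in\Sobl^{2,p}(E_n)$ solves
$(\cA+\lambda-\frac1n)\Psi_n=0$ in $E_n$. Also $\Psi_n\ge u^1$, and $u^1>0$
by (S1), because $u^1$ is continuous and positive on $\partial E_n$.
We rescale $\Psi_n$ so that $\max_k\Psi_n(0,k)=1$.

\smallskip\noindent
\textbf{Step 2.} We show that $(\Psi_n)$ is locally bounded. Fix $R>0$, let
$n>2R$, and write $u=\Psi_n$ and $\bar u=\max_ku_k$. The constants
$C,\varepsilon,\theta>0$ below do not depend on $n$.
Each component satisfies $(L_k-C)u_k\le0$ in $B_{2R}$ and $u_k(0)\le1$.
So (S4) gives $\int_{B_R}\bar u^\varepsilon\le C$, with $\varepsilon$ the
smallest of the $N$ exponents.

Let $x_0\in B_R$ maximize $(R-|x|)^d\,\bar u(x)^\varepsilon$, and put
$r\df\frac12(R-|x_0|)$. In $B_r(x_0)$ we have
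$\bar u\le2^{d/\varepsilon}\bar u(x_0)$, and hence
$|u_k|+|L_ku_k|\le C\bar u(x_0)$. Rescale $B_r(x_0)$ to the unit ball.
As $r\le R$, the constant in (S3) is uniform for the rescaled operators,
and the Sobolev embedding yields $|\nabla u_k|\le Cr^{-1}\bar u(x_0)$ in
$B_{r/2}(x_0)$. Thus $\bar u\ge\frac12\bar u(x_0)$ on a ball
$B_{\theta r}(x_0)\subset B_R$, and so
\begin{equation*}
\max_{\bar B_R}\,(R-|x|)^d\,\bar u(x)^\varepsilon
\,=\,(2r)^d\,\bar u(x_0)^\varepsilon
\,\le\,C\int_{B_R}\bar u^\varepsilon\,\le\,C\,.
\end{equation*}
This bounds $\Psi_n$ on $E_{R/2}$.

\smallskip\noindent
\textbf{Step 3.} By (S3), a subsequence of $(\Psi_n)$ converges locally
uniformly to a nonnegative $\Psi\in\Sobl^{2,p}(E)$ with
$(\cA+\lambda)\Psi=0$ and $\max_k\Psi(0,k)=1$. Since
$(\Lg-|c+\lambda|)\Psi\le0$, Lemma~\ref{L2.1}\,(i) shows that $\Psi>0$.
\end{proof}

\end{document}
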